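\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\title{Weak Orders as Lattices of Intermediate Subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all intermediate subfactors of an irreducible composition of any number of $A_4$ subfactors. They form an interval in the weak order of a Coxeter group with labels $2,3,\infty$, and every such interval occurs. The proof rests on a characterisation of the regular NIM-representation of the Fibonacci--Coxeter fusion ring.

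As a consequence, the weak order of every finite Weyl group is the lattice of intermediate subfactors of an irreducible hyperfinite subfactor of finite depth. We also realise at finite index the weak order intervals of all symmetrisable Kac--Moody Weyl groups, and the posets of regions of all restrictions of Weyl arrangements.
\end{abstract}
\tableofcontents

\section{Introduction}

Intermediate subfactors are the counterpart of intermediate fields in Galois theory. For an irreducible inclusion $N\subset M$ of II$_1$ factors of finite index they form a finite lattice, and Watatani \cite{wa} asked which lattices arise in this way. We call them {\em subfactor lattices}. Every interval in the subgroup lattice of a finite group is one. Watatani realised all lattices with at most six elements except two. These two, one of which is the hexagon, were realised by Aschbacher \cite{as} using finite groups. Using loop groups, Xu \cite{xu} realised the lattices of height two with an even number of atoms. According to the recent preprint \cite{oa}, some finite lattices are not congruence lattices of finite algebras, and hence are not intervals in finite groups. So it is of interest to compute the lattices of subfactors which do not come from groups.

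The obvious way to produce intermediate subfactors is to compose inclusions. Bisch and Jones \cite{bj} described free compositions, and Bisch and Haagerup \cite{bh} began the study of the others. The smallest inclusion which does not come from a group has principal graph $A_4$ and index $\varphi^2$, where $\varphi=\frac{1+\sqrt5}{2}$. Compositions of two such inclusions were classified by Liu \cite{li} (see also \cite{imp}). He and Liu \cite{hl} have now classified the tensor categories generated by any finite number of Fibonacci objects. Their simple objects are labelled by the elements of a Coxeter group. This identifies the bimodules of a longer composition but not its intermediate subfactors. An intermediate subfactor gives a module category over the category of bimodules, and these module categories are not classified.

In this paper we solve Watatani's problem for compositions of $A_4$ subfactors of arbitrary length. The standard invariant of an irreducible composition of length $n$ is labelled by an element $w$ of length $n$ in a Coxeter group with labels $2,3,\infty$. This much follows quickly from \cite{hl}. Our main result is that the lattice of intermediate subfactors is the interval $[1,w]$ in the weak order (theorems \ref{main} and \ref{composed}). In particular every maximal chain of intermediate subfactors consists of $n$ inclusions of type $A_4$, and these chains correspond to the reduced words of $w$.

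We do not need to classify module categories for this. The class of a Fibonacci object is a unit of the fusion ring. It follows that the non-negative integer matrix (NIM-) representation coming from an intermediate subfactor is free of rank one as a module. We show that such a NIM-representation is the regular one (theorem \ref{regular}).

Planar subalgebras give further lattices (theorem \ref{sub}). Fixed points of diagram automorphisms yield all weak order intervals in Weyl groups of symmetrisable Kac--Moody algebras. For finite Weyl groups the subfactors are hyperfinite of finite depth. Requiring a Fibonacci strand to pass through the diagrams yields the poset of regions of any restriction of a Weyl arrangement. We know of no earlier realisation of the weak order of an irreducible Weyl group of rank three or more. Our method does not decide whether every finite lattice is a subfactor lattice, and that question remains open.

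\section{Preliminaries}

All factors are of type II$_1$, and all bimodules have finite left and right dimension. A {\em unitary tensor category} is a rigid C$^*$-tensor category with simple unit, closed under finite direct sums and subobjects.

\subsection{Subfactors and bimodules}

We write the relative tensor product of bimodules as juxtaposition and the conjugate of $X$ as $\overline X$. Every bimodule is a finite direct sum of irreducible ones, and Frobenius reciprocity holds. The statistical dimension $d(X)$ is additive and multiplicative. It equals $1$ exactly when $X$ is invertible. An inclusion $N\subset M$ is irreducible if and only if the bimodule ${}_NL^2M_M$ is, and then $[M:N]=d({}_NL^2M_M)^2$.

For a non-zero $N$-$Q$ bimodule $X$, the commutant $P=\End(X_Q)$ of the right action is a factor containing $N$. As a $P$-$Q$ bimodule $X$ is invertible. If $e$ denotes its inverse, then
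\begin{equation}\label{standard}
{}_NL^2P_P\cong Xe,\qquad {}_NL^2P_N\cong X\overline X.
\end{equation}

Let $N\subset M$ be irreducible of finite index. Suppose that there is a unitary isomorphism $U:XY\to{}_NL^2M_M$, where $X$ is an $N$-$Q$ bimodule and $Y$ is a $Q$-$M$ bimodule. Then
$$P(X,Y)=U(\End(X_Q)\otimes1)U^*\subset\End(L^2M_M)=M$$
is an intermediate subfactor satisfying (\ref{standard}).

\begin{lemma}\label{fact}
The subfactor $P(X,Y)$ depends only on the isomorphism classes of $X$ and $Y$. Every intermediate subfactor $P$ equals $P({}_NL^2P_P,{}_PL^2M_M)$. If $XZY\cong{}_NL^2M_M$ then
$$P(X,ZY)\subset P(XZ,Y),$$
with equality when $Z$ is invertible.
\end{lemma}
\begin{proof}
By irreducibility $U$ is unique up to a scalar, which gives the first claim. The second holds because $\End(L^2P_P)=P$. For the third, note that $T\mapsto T\otimes1_Z$ maps the right module endomorphisms of $X$ into those of $XZ$, and is onto when $Z$ is invertible.
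\end{proof}

\subsection{Standard invariants}\label{stinv}

Let $X$ be an irreducible bimodule or a simple object of a unitary tensor category. Its {\em planar algebra} $\cP(X)$ consists of the morphisms between alternating products of $X$ and $\overline X$, together with composition, tensor product, adjoints and the standard duality morphisms \cite{jo}. The {\em standard invariant} of an irreducible inclusion $N\subset M$ is $\cP({}_NL^2M_M)$. The planar algebra does not change when $X$ is multiplied by an invertible bimodule. It determines the tensor category generated by $X\overline X$, together with this object. It has {\em finite depth} if that category has finitely many simple objects. Equivalently, the endomorphism algebras of the alternating products have a bounded number of simple summands.

We use the following known results.
\begin{itemize}
\item A unitary tensor category with countably many simple objects is unitarily equivalent to a full subcategory of the bimodules over some factor \cite{bhp}.
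\item Every planar $*$-subalgebra of $\cP(X)$ is the standard invariant of an irreducible subfactor of index $d(X)^2$ \cite{po2}. If it has finite depth, the subfactor can be chosen hyperfinite \cite{po1}.
\item The projections onto the sub-bimodules ${}_NL^2P_N\subset{}_NL^2M_N$, where $P$ is an intermediate subfactor, are exactly the {\em biprojections} of the standard invariant \cite{bi}. These are the non-zero projections in $\End(X\overline X)$ whose Fourier transform in $\End(\overline XX)$ is a multiple of a projection.
\end{itemize}
The biprojections of a planar $*$-subalgebra $\cQ\subset\cP(X)$ are the biprojections of $\cP(X)$ which lie in $\cQ$. By the last two results they form a subfactor lattice.

The next lemma is the polar decomposition argument of \cite{re}. We include it because our categories may have infinitely many simple objects.

\begin{lemma}\label{polar}
Let $F:\cC\to\cD$ be a tensor equivalence of unitary tensor categories. Then there is a unitary tensor equivalence which agrees with $F$ on isomorphism classes of objects.
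\end{lemma}
\begin{proof}
We may assume that both categories are strict and, by semi-simplicity, that $F$ is a $*$-functor. Write the tensor structure $F(X)F(Y)\to F(XY)$ as $F(b_{X,Y})U_{X,Y}$, with $b_{X,Y}$ positive and $U_{X,Y}$ unitary. Both families are natural, so the coherence axiom can be written as
$$F\big(b_{XY,Z}(b_{X,Y}\otimes1)\big)\,U_{XY,Z}(U_{X,Y}\otimes1)=F\big(b_{X,YZ}(1\otimes b_{Y,Z})\big)\,U_{X,YZ}(1\otimes U_{Y,Z}).$$
On each side the two positive factors commute by naturality, so their product is positive. By uniqueness of the polar decomposition, $U$ satisfies the coherence axiom.
\end{proof}

\subsection{Coxeter groups}\label{cox}

Let $(W,S)$ be a Coxeter system with $S$ finite, with length function $\ell$ and labels $m_{st}$ (see \cite{bb}). For $J\subset S$ we write $W_J$ for the subgroup generated by $J$. If it is finite, $w_J$ denotes its longest element. A {\em descent} of $w$ is an $s\in S$ with $\ell(sw)<\ell(w)$. The {\em support} of $w$ is the set of letters in any of its reduced words.

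The (right) {\em weak order} is defined by
$$u\leq w\quad\Longleftrightarrow\quad\ell(u)+\ell(u^{-1}w)=\ell(w).$$
Equivalently $\Inv(u)\subset\Inv(w)$, where $\Inv(u)$ is the set of positive roots $\alpha$ with $u^{-1}\alpha<0$. Every interval $[u,w]$ is isomorphic to $[1,u^{-1}w]$. The maximal chains of $[1,w]$ correspond to the reduced words of $w$.

Let $G$ be a group of automorphisms of $W$ preserving $S$. Then the fixed subgroup $W^G$ is a Coxeter group. Its generators are the elements $w_J$, where $J$ runs over the $G$-orbits in $S$ with $W_J$ finite. Moreover, lengths add in a product of two elements of $W^G$ if and only if they add in $W$ (see \cite{gi}; the finite case is due to Steinberg). Hence the weak order of $W^G$ is the restriction of the weak order of $W$.

\section{Fibonacci--Coxeter categories}

\subsection{Fusion rules}

Let $R=R(W)$ be the Hecke ring with $\Z$-basis $x_w$, $w\in W$, unit $x_1=1$ and multiplication
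$$x_sx_w=\begin{cases}x_{sw},&\ell(sw)>\ell(w),\\ x_{sw}+x_w,&\ell(sw)<\ell(w).\end{cases}$$
Its structure constants are non-negative. It has an anti-involution $x_w^*=x_{w^{-1}}$ and a character $d(x_w)=\varphi^{\ell(w)}$. The form $(x_u,x_v)=\delta_{u,v}$ satisfies
$$(ab,c)=(b,a^*c)=(a,cb^*),$$
see \cite[Section 2]{hl}. In particular $\tau(a)=(a,1)$ is a trace.

Two properties will be used repeatedly. First, $x_s(x_s-1)=1$, so {\em every $x_w$ is a unit of $R$}. Second, for any word the product $x_{s_1}\cdots x_{s_n}$ contains $x_{s_1\cdots s_n}$. Comparing the values of $d$, we see that this product is a basis element exactly when the word is reduced. Likewise $x_ux_v$ is a basis element exactly when $\ell(uv)=\ell(u)+\ell(v)$, and it is then $x_{uv}$.

\begin{lemma}\label{inj}
The element $x_s$ occurs in $x_wx_w^*$ if and only if $s$ is a descent of $w$. The map $w\mapsto x_wx_w^*$ is injective.
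\end{lemma}
\begin{proof}
The first claim follows from $(x_wx_w^*,x_s)=(x_w,x_sx_w)$. Suppose that $x_ux_u^*=x_wx_w^*$. Then $u$ and $w$ have the same descents. If there are none, $u=w=1$. If $s$ is a descent, cancelling the unit $x_s$ on the left and on the right gives $x_{su}x_{su}^*=x_{sw}x_{sw}^*$. We conclude by induction on length.
\end{proof}

\begin{lemma}\label{comm}
Let $s\in S$ and $\ell(su)>\ell(u)$. If $x_s$ commutes with $x_ux_u^*$, then $u^{-1}su\in S$.
\end{lemma}
\begin{proof}
Put $y=x_u^{-1}x_sx_u\in R$. The hypothesis says that $y=x_u^*x_s(x_u^*)^{-1}=y^*$. Since $y^2=1+y$, we get
$$(y,y)=\tau(y^2)=1+\tau(y)=1+\tau(x_s)=1.$$
So $y$ is a basis element up to sign. As $d(y)=\varphi$, we have $y=x_t$ for some $t\in S$. Then $x_{su}=x_sx_u=x_ux_t$, and hence $su=ut$.
\end{proof}

\subsection{Categories}

We call $(W,S)$ {\em admissible} if $m_{st}\in\{2,3,\infty\}$ for all $s\neq t$. A {\em Fibonacci object} is a simple object $Y$ with $YY\cong1\oplus Y$. There are two tensor categories with this fusion rule \cite[Section 3]{bd}, and only one of them is unitary. The following is therefore the unitary case of \cite[Corollary 1.2, Theorems 1.3 and 1.5, Corollary 1.7]{hl}.

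\begin{theorem}[He--Liu]\label{heliu}
For every admissible $(W,S)$ there is a unitary tensor category $\cC(W)$ with simple objects $X_w$, $w\in W$, whose Grothendieck ring is $R(W)$ with $[X_w]=x_w$.

Conversely, let $\cD$ be a unitary tensor category generated by a finite family $(Y_s)_{s\in S}$ of pairwise non-isomorphic Fibonacci objects. Then there are an admissible system $(W,S)$ and a tensor equivalence $\cC(W)\to\cD$ sending each $X_s$ to $Y_s$.
\end{theorem}

By lemma \ref{polar} the equivalence can be taken to be unitary. The label $m_{st}$ is the least $k\geq1$ for which the two alternating products of $k$ factors $x_s,x_t$ agree. So the Coxeter system is determined by the fusion rules.

Now let $g$ be an automorphism of $W$ preserving $S$. Applying the theorem to the generators $Y_s=X_{g(s)}$ of $\cC(W)$, we get a unitary tensor autoequivalence $F_g$ with
$$F_g(X_w)\cong X_{g(w)}\qquad(w\in W).$$

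\begin{lemma}\label{gen}
If $w$ has support $S$, then $X_w\overline{X_w}$ generates $\cC(W)$.
\end{lemma}
\begin{proof}
Let $s$ be a descent of $w$. By lemma \ref{inj}, a tensor subcategory containing $X_w\overline{X_w}$ contains $X_s$. It then contains $X_{sw}\overline{X_{sw}}\subset X_sX_w\overline{X_w}X_s$. Continuing along a reduced word of $w$, we obtain every generator.
\end{proof}

\section{NIM-representations of $R(W)$ and intermediate subfactors}

\subsection{NIM-representations of $R(W)$}

In this subsection $(W,S)$ is an arbitrary Coxeter system.

A {\em NIM-representation} of $R$ is a set $\Omega$ with an $R$-module structure on $\Z\Omega$ such that $x_w\mu\in\Z_{\geq0}\Omega$ and $(r\mu,\nu)=(\mu,r^*\nu)$ for all $\mu,\nu\in\Omega$. Here $(\mu,\nu)=\delta_{\mu,\nu}$. The {\em regular} NIM-representation is the basis of $R$ itself.

The following description of the action of one generator is due to Booker and Davydov \cite[Section 4.1]{bd}.

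\begin{lemma}\label{pairs}
For each $s\in S$, the set $\Omega$ is a disjoint union of two-element sets $\{\mu,\nu\}$ with $x_s\mu=\nu$ and $x_s\nu=\mu+\nu$.
\end{lemma}
\begin{proof}
Let $\lambda\in\Omega$ and $k=(x_s\lambda,\lambda)$. Then $k^2\leq(x_s\lambda,x_s\lambda)=1+k$, so $k$ is $0$ or $1$. If $k=0$, then $\nu=x_s\lambda$ is an element of $\Omega$ other than $\lambda$, and $x_s\nu=\lambda+\nu$. If $k=1$, then $\mu=x_s\lambda-\lambda$ is an element of $\Omega$ other than $\lambda$, and $x_s\mu=\lambda$.
\end{proof}

For such a pair we draw an edge $\mu\to\nu$ of colour $s$, and we say that $s$ is a {\em descent} of $\nu$. Each vertex lies on exactly one edge of each colour. We call $\Omega$ {\em connected} if the resulting graph is. The two ends of an edge differ by the unit $x_s$. Hence in a connected $\Omega$ any two vertices differ by a unit of $R$. In particular, if one vertex has zero annihilator in $R$, then all of them do.

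Following Arano and De Commer \cite{adc}, we call $\Omega$ {\em cofinite} if the sum
$$\langle\mu,\nu\rangle=\sum_{w\in W}(\mu,x_w\nu)\,x_w$$
is finite for all $\mu,\nu\in\Omega$. This element of $R$ is characterised by $(\langle\mu,\nu\rangle,r)=(\mu,r\nu)$, which gives $\langle a\mu,b\nu\rangle=a\langle\mu,\nu\rangle b^*$. So the function $D(\mu)=d(\langle\mu,\mu\rangle)$ satisfies
\begin{equation}\label{height}
D(\mu)\geq1,\qquad D(\nu)=\varphi^2D(\mu)\quad\mbox{for every edge }\mu\to\nu.
\end{equation}

\begin{lemma}\label{dihedral}
Let $\Omega$ be cofinite. Suppose that $\nu\in\Omega$ has zero annihilator and has two distinct descents $s,t$. Then $k=m_{st}$ is finite, and there is a directed path
$$\nu=\nu_0\leftarrow\nu_1\leftarrow\dots\leftarrow\nu_k$$
whose edges have colours $s,t,s,\dots$ in this order.
\end{lemma}
\begin{proof}
Both $x_s\nu$ and $x_t\nu$ contain $\nu$. Hence $x_y\nu$ contains $\nu$ for every $y\in W_{\{s,t\}}$. By cofiniteness this group is finite, of order $2k\geq4$.

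Let $R'\subset R$ be the subring spanned by these $x_y$. Let $O$ be the component of $\nu$ in the graph formed by the edges of colours $s$ and $t$. Then $\Z O$ is an $R'$-module, and every vertex of $O$ is obtained from $\nu$ by a unit of $R'$. Thus
$$\Z O=R'\nu\cong R'$$
as $R'$-modules. It follows that $O$ is a cycle of length $2k$ with alternating colours.

Since $2k\geq4$, the two neighbours of a vertex $\mu\in O$ are distinct. Therefore $(x_sx_t\mu,\mu)=(x_t\mu,x_s\mu)$ is $1$ if $\mu$ is a sink of the cycle, and is $0$ otherwise. So the trace of $x_sx_t$ on $\Z O$ is the number of sinks. The same computation in the basis $x_y$ shows that its trace on $R'$ is $1$, because only the longest element has two descents.

Thus $\nu$ is the only sink of the cycle, and consequently there is only one source. By (\ref{height}) the two directed paths from the source to $\nu$ have the same length. This length must be $k$.
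\end{proof}

To prove the next theorem we build $\Omega$ up from a vertex without descents, as is done for commuting generators in \cite[Section 4.1]{bd}.

\begin{theorem}\label{regular}
Let $\Omega$ be a connected cofinite NIM-representation of $R(W)$. If some vertex has zero annihilator, then $\Omega$ is regular: there is an $\omega\in\Omega$ such that $w\mapsto x_w\omega$ is a bijection $W\to\Omega$.
\end{theorem}
\begin{proof}
All vertices have zero annihilator. By (\ref{height}) there is no infinite descending path, so some vertex $\omega$ has no descents. We prove the following statement by induction on $\ell(w)$:
\begin{center}
$x_w\omega$ lies in $\Omega$ and has the same descents as $w$.
\end{center}
This holds for $w=1$. Let $w\neq1$ and let $s$ be any descent of $w$. By induction $x_{sw}\omega$ is a vertex and $s$ is not one of its descents. Hence $\nu=x_w\omega=x_s(x_{sw}\omega)$ is a vertex and $s$ is a descent of $\nu$.

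Conversely, fix such an $s$ and let $t\neq s$ be a descent of $\nu$. Take the path $\nu_0,\dots,\nu_k$ of lemma \ref{dihedral}, where $k=m_{st}$. We have $\nu_1=x_{sw}\omega$. Since $t$ is a descent of $\nu_1$, by induction it is a descent of $sw$, and so $\nu_2=x_{tsw}\omega$. Continuing along the path, we find
$$w=\underbrace{sts\cdots}_{k}\,w',\qquad\ell(w)=k+\ell(w').$$
By the braid relation $t$ is a descent of $w$. This completes the induction.

The set of vertices $x_w\omega$ contains, with each vertex, its neighbour of every colour. By connectedness it is all of $\Omega$. These vertices are distinct because $\omega$ has zero annihilator.
\end{proof}

\begin{remark}
The condition on the annihilator cannot be dropped. For finite $W$, letting all the $x_s$ act in the same way on a two-element set gives a connected cofinite NIM-representation.
\end{remark}

\subsection{Intermediate subfactors}

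From now on $(W,S)$ is admissible.

\begin{theorem}\label{main}
Let $\cC(W)$ be realised as a full subcategory of the $N$-$N$ bimodules. Let $N\subset M$ be an inclusion with ${}_NL^2M_M\cong X_wE$, where $w\in W$ and $E$ is an invertible $N$-$M$ bimodule. Then
$$u\longmapsto P_u=P(X_u,X_{u^{-1}w}E)$$
is an isomorphism from the weak order interval $[1,w]$ onto the lattice of intermediate subfactors of $N\subset M$. Moreover ${}_NL^2(P_u)_N\cong X_u\overline{X_u}$ and $[P_u:N]=\varphi^{2\ell(u)}$.
\end{theorem}
\begin{proof}
The inclusion is irreducible. For $u\leq w$ we have $X_uX_{u^{-1}w}\cong X_w$, so $P_u$ is defined. The last sentence of the theorem follows from (\ref{standard}). By lemma \ref{inj} the map $u\mapsto P_u$ is injective, and by lemma \ref{fact} it preserves the order.

To prove surjectivity, let $P$ be an intermediate subfactor. Put $\alpha={}_NL^2P_P$ and $\beta={}_PL^2M_M$. These bimodules are irreducible and
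$$\alpha\beta\overline E\cong X_w.$$
Let $\Omega$ be the set of classes of irreducible $N$-$P$ bimodules contained in $Z\alpha$ for some $Z\in\cC(W)$. By Frobenius reciprocity $\Omega$ is a NIM-representation of $R$. It is connected because the $X_s$ generate $\cC(W)$. It is cofinite because $(\mu,x_y\nu)$ is the multiplicity of $X_y$ in the bimodule $\mu\overline\nu$, which has finite length.

Suppose that $r=[Z]-[Z']\in R$ annihilates $\alpha$, so that $Z\alpha\cong Z'\alpha$. Multiplying by $\beta\overline E$ gives $rx_w=0$. Since $x_w$ is a unit, $r=0$.

By theorem \ref{regular} there are an irreducible $N$-$P$ bimodule $\omega$ and an element $u\in W$ with
$$\alpha\cong X_u\omega,\qquad(\omega,x_y\omega)=\delta_{y,1}.$$
The bimodule $\alpha\overline\alpha\cong{}_NL^2P_N$ is contained in ${}_NL^2M_N\cong X_w\overline{X_w}$, so it lies in $\cC(W)$. Hence so does $\omega\overline\omega\subset\overline{X_u}\alpha\overline\alpha X_u$. The multiplicity of $X_y$ in $\omega\overline\omega$ is $\delta_{y,1}$. Thus $\omega\overline\omega\cong1$ and $\omega$ is invertible.

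Now $Y=\omega\beta\overline E$ satisfies $X_uY\cong X_w$. So $Y$ is irreducible and is contained in $\overline{X_u}X_w$. Therefore $Y\cong X_v$ for some $v$ with $x_ux_v=x_w$. This means that $u\leq w$ and $v=u^{-1}w$. By lemma \ref{fact},
$$P=P(\alpha,\beta)=P(X_u\omega,\beta)=P(X_u,\omega\beta)=P(X_u,X_vE)=P_u.$$

Finally, suppose that $P_u\subset P_{u'}$. By (\ref{standard}) the inclusion $N\subset P_{u'}$ satisfies the hypothesis of the theorem with $u'$ in place of $w$. Surjectivity for that inclusion gives an element $u''\leq u'$ with $x_ux_u^*=x_{u''}x_{u''}^*$. By lemma \ref{inj} we have $u=u''\leq u'$.
\end{proof}

Every $w$ occurs in the theorem: realise $\cC(W)$ by bimodules over a factor $N$ and take $M=\End((X_w)_N)$. The standard invariant of this inclusion is $\cP(X_w)$.

The biprojections of $\cP(X_w)$ can now be written down. For $u\leq w$ put $v=u^{-1}w$ and identify $X_w\overline{X_w}$ with $X_uX_v\overline{X_v}\,\overline{X_u}$. Then
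\begin{equation}\label{bipro}
e_u=d(X_v)^{-1}\ 1\otimes(\coev_{X_v}\coev_{X_v}^*)\otimes1
\end{equation}
is a projection with range $X_u\overline{X_u}$. Its Fourier transform is a multiple of the analogous projection of $\overline{X_v}\,\overline{X_u}X_uX_v$, so it is a biprojection. By theorem \ref{main} and lemma \ref{inj}, a biprojection of $\cP(X_w)$ is determined by the isomorphism class of its range. So $e_u$ corresponds to $P_u$, and there are no other biprojections.

\subsection{Planar subalgebras}

Here we select sublattices of $[1,w]$ by passing to planar subalgebras. One of the two constructions uses flatness with respect to a biunitary, a notion due to Ocneanu (see \cite{jo}). We recall what is needed.

Let $T,T',X$ be objects of a unitary tensor category, with $T$ and $T'$ self-dual. Suppose that $TX$ is simple, and let $c:TX\to XT'$ be unitary. Bending the two $X$-strands with the standard duality morphisms gives
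$$c^\#=(\ev_X\otimes1\otimes1)(1\otimes c\otimes1)(1\otimes1\otimes\coev_X):\ \overline XT\to T'\overline X.$$
Its source and target are conjugate to $TX$ and $XT'$, so they are simple. By sphericality $\Tr((c^\#)^*c^\#)=\Tr(c^*c)=d(T)d(X)$. Hence $c^\#$ is unitary. Put $\overline c=(c^\#)^{-1}$.

Using $c$ and $\overline c$ in turn, we can move $T$ or $T'$ from left to right across any alternating product of $X$ and $\overline X$. A morphism between such products is {\em flat} if it commutes with these crossings. By the zigzag identities $\ev_X$ and $\coev_X$ are flat. Flat morphisms are closed under composition and tensor product. They are closed under adjoints because the crossings are unitary. So they form a planar $*$-subalgebra of $\cP(X)$.

\begin{theorem}\label{sub}
Let $w\in W$, and let $G$ be a group of automorphisms of $W$ which preserve $S$ and fix $w$. Let $J\subset S$ be such that $\ell(sw)>\ell(w)$ and $w^{-1}sw\in S$ for all $s\in J$. Then
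$$\{u\leq w\ |\ u\in W^G,\ u^{-1}Ju\subset S\}$$
is the lattice of intermediate subfactors of an irreducible subfactor of index $\varphi^{2\ell(w)}$. If $W$ is finite and $J$ is empty, the subfactor can be chosen hyperfinite of finite depth.
\end{theorem}
\begin{proof}
Let $g\in G$. Since $F_g(X_w)\cong X_w$, the functor $F_g$ induces a $*$-automorphism of the planar algebra $\cP(X_w)$. It sends $e_u$ to a biprojection with range $X_{g(u)}\overline{X_{g(u)}}$, that is, to $e_{g(u)}$. Its fixed points form a planar $*$-subalgebra $\cQ_g$, and $e_u\in\cQ_g$ if and only if $g(u)=u$.

Let $s\in J$ and $s'=w^{-1}sw$. There is a unitary $c:X_sX_w\to X_wX_{s'}$, since both objects are isomorphic to the simple object $X_{sw}$. Let $\cQ_s$ be the subalgebra of flat morphisms. We claim that $e_u\in\cQ_s$ if and only if $u^{-1}su\in S$.

Suppose that $e_u$ is flat. Then the crossing restricts to an isomorphism
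$$X_sX_u\overline{X_u}\cong X_u\overline{X_u}X_s.$$
Every descent of $u$ is a descent of $w$, so $\ell(su)>\ell(u)$. By lemma \ref{comm}, $u^{-1}su\in S$.

Conversely, let $t=u^{-1}su\in S$ and $v=u^{-1}w$. In the products $suv=utv=uvs'$ lengths add, because this element has length $\ell(w)+1$. So there are unitaries between simple objects
$$c_1:X_sX_u\to X_uX_t,\qquad c_2:X_tX_v\to X_vX_{s'}.$$
After rescaling $c_1$ we have $c=(1\otimes c_2)(c_1\otimes1)$. The crossing of $X_s$ with $X_uX_v\overline{X_v}\,\overline{X_u}$ is then obtained by applying $c_1,c_2,\overline{c_2},\overline{c_1}$ in turn. The morphism $\coev_{X_v}$ and its adjoint are flat for $c_2$. By (\ref{bipro}) the projection $e_u$ is flat, which proves the claim.

The intersection $\cQ$ of all the $\cQ_g$ and $\cQ_s$ has the required biprojections. The first statement now follows from section \ref{stinv}.

Let $W$ be finite and $J$ empty. The automorphism of $\cP(X_w)$ induced by a tensor autoequivalence depends only on its isomorphism class, and a fusion category has finitely many such classes \cite[Theorem 2.31]{eno}. Hence $\cQ$ is the subalgebra of fixed points of a finite group $\Gamma$. If $\Gamma$ acts on a finite-dimensional C$^*$-algebra $B$ with $k$ simple summands, then $B\rtimes\Gamma$ has at most $k|\Gamma|$ simple summands, and so does its corner $B^\Gamma$. As $\cP(X_w)$ has finite depth, so does $\cQ$.
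\end{proof}

\section{Applications}

\subsection{Compositions of $A_4$ subfactors}

We call $N\subset M$ an {\em $A_4$-composition of length $n$} if there is a chain of factors
$$N=N_0\subset N_1\subset\dots\subset N_n=M,\qquad[N_i:N_{i-1}]=\varphi^2.$$
The chain is not part of the data.

\begin{theorem}\label{composed}
The standard invariants of irreducible $A_4$-compositions of length $n$ are in bijection with the isomorphism classes of triples $(W,S,w)$, where $(W,S)$ is admissible and $w$ has length $n$ and support $S$. The depth is finite if and only if $W$ is finite. The lattice of intermediate subfactors is $[1,w]$.

In particular, the lattices of irreducible $A_4$-compositions are exactly the weak order intervals of Coxeter groups with labels $2,3,\infty$.
\end{theorem}
\begin{proof}
Let $\iota_i$ be the $N_{i-1}$-$N_i$ bimodule $L^2N_i$. A subfactor of index $\varphi^2$ has principal graph $A_4$. Its four vertices are the unit, $\iota_i$, a Fibonacci bimodule $T_i$ and a bimodule $E_i$ of dimension $1$, and $\iota_i\cong T_iE_i$. Put
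$$Y_i=(E_1\cdots E_{i-1})\,T_i\,\overline{(E_1\cdots E_{i-1})},\qquad E=E_1\cdots E_n.$$
The $Y_i$ are Fibonacci $N$-$N$ bimodules, $E$ is invertible, and
$${}_NL^2M_M\cong\iota_1\cdots\iota_n\cong Y_1\cdots Y_nE.$$
Let $S$ be the set of isomorphism classes of the $Y_i$. By theorem \ref{heliu} and lemma \ref{polar} they generate a category unitarily equivalent to $\cC(W)$, with $Y_i$ corresponding to $X_{s_i}$ for some $s_i\in S$. By irreducibility the word $w=s_1\cdots s_n$ is reduced, and so ${}_NL^2M_M\cong X_wE$.

Thus the standard invariant is $\cP(X_w)$, and by theorem \ref{main} the lattice is $[1,w]$. The statement about depth follows from lemma \ref{gen}. Every triple occurs, since by theorem \ref{main} a maximal chain of $[1,w]$ gives a chain of $n$ inclusions of index $\varphi^2$.

Isomorphic triples give isomorphic planar algebras, again by theorem \ref{heliu} and lemma \ref{polar}. Conversely, suppose that $\cP(X_w)\cong\cP(X_{w'})$. By lemma \ref{gen} there is a tensor equivalence $\cC(W)\to\cC(W')$ taking $X_w\overline{X_w}$ to $X_{w'}\overline{X_{w'}}$. It matches the simple objects of dimension $\varphi$ and preserves the fusion rules, so it induces an isomorphism $g:(W,S)\to(W',S')$. By lemma \ref{inj}, $g(w)=w'$.
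\end{proof}

\begin{corollary}
In an irreducible $A_4$-composition of length $n$, every maximal chain of intermediate subfactors consists of $n$ inclusions of index $\varphi^2$. These chains are in bijection with the reduced words of $w$.
\end{corollary}

\begin{example}[Length two]
Here $w=st$ with $m_{st}=2,3$ or $\infty$. The lattice is a square in the first case and a chain in the other two. Together with the reducible composition given by the word $ss$, these are the four standard invariants found in \cite{li}.
\end{example}

\begin{example}[Length three]
With two generators, $w=sts$ and $m_{st}=3$ or $\infty$. With three generators, $w$ amounts to an acyclic orientation of the Coxeter graph, whose edges are labelled $3$ or $\infty$. Up to isomorphism there are $1$, $2$, $10$ and $8$ such oriented graphs with $0$, $1$, $2$ and $3$ edges. So there are $23$ standard invariants, of which six have finite depth.

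The longest element of type $A_2$ gives a hyperfinite subfactor of finite depth and index $\varphi^6=9+4\sqrt5<18$ whose lattice is the hexagon.
\end{example}

\begin{example}[Permutohedra]
The longest element of the symmetric group $S_n$ gives a hyperfinite subfactor of finite depth and index $\varphi^{n(n-1)}$. It has exactly $n!$ intermediate subfactors, ordered by the weak order on permutations.
\end{example}

\subsection{Weyl groups and their arrangements}

\begin{corollary}
Every weak order interval in the Weyl group of a symmetrisable Kac--Moody algebra is a subfactor lattice. For a finite Weyl group, the subfactor can be chosen hyperfinite of finite depth.
\end{corollary}
\begin{proof}
We use the standard unfolding. Let $W'$ be the Weyl group of a generalised Cartan matrix $(a_{ij})$, and let $d_i$ be positive integers with $d_ia_{ij}=d_ja_{ji}$. The labels $m_{ij}$ of $W'$ lie in $\{2,3,4,6,\infty\}$. For $m_{ij}=3,4,6$, the ratio of the larger of $d_i,d_j$ to the smaller is $1,2,3$ respectively.

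Let $S$ be the disjoint union of the sets $S_i=\Z/d_i\Z$. For $a\in S_i$ and $b\in S_j$ with $i\neq j$, put
$$m_{ab}=\begin{cases}\infty,&m_{ij}=\infty,\\ 3,&m_{ij}\in\{3,4,6\}\mbox{ and }a\equiv b\mbox{ modulo }\min(d_i,d_j).\end{cases}$$
Give all remaining pairs the label $2$. This defines an admissible system $(W,S)$. The group $G=\Z$ acts on it by translation, with orbits $S_i$.

For $m_{ij}=2,3,4,6$, the product $w_{S_i}w_{S_j}$ is a Coxeter element of a product of groups of type $A_1,A_2,A_3,D_4$ respectively, so it has order $m_{ij}$. For $m_{ij}=\infty$ it has infinite order in the free product $W_{S_i}*W_{S_j}$. By section \ref{cox}, $W^G\cong W'$ compatibly with the weak orders. Now apply theorem \ref{sub} with $J$ empty.

If $W'$ is finite, choose the $d_i$ coprime on each component. Simply laced components are then unchanged. Type $B_n$ unfolds to $A_{2n-1}$ or $D_{n+1}$, type $F_4$ to $E_6$, and type $G_2$ to $D_4$. So $W$ is finite.
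\end{proof}

Fix a base region of a real hyperplane arrangement. The {\em poset of regions} orders the regions by inclusion of the sets of hyperplanes separating them from the base region. A {\em restriction} of an arrangement is the arrangement it induces on an intersection of some of its hyperplanes.

\begin{corollary}
The poset of regions of any restriction of the reflection arrangement of a finite Weyl group, with any base region, is a subfactor lattice.
\end{corollary}
\begin{proof}
The arrangements of types $B_n$, $F_4$, $G_2$ are the restrictions of those of types $D_{n+2}$, $E_8$, $E_8$ to the fixed spaces of parabolic subgroups of types $D_2$, $D_4$, $E_6$. So we may assume that the Weyl group $W$ is simply laced, and hence admissible.

For $K\subset S$, let $\Delta_K$ be the corresponding simple roots and $\Phi_K$ the root system they span. Let $C_K$ be the open face of the fundamental chamber on which exactly the roots of $\Phi_K$ vanish. Every face of the arrangement is uniquely of the form $uC_K$ with $u\Delta_K$ positive. After applying an element of $W$, we may assume that the base region is $C_J$ for some $J\subset S$.

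The face $uC_K$ is a region of the restriction if and only if $u\Phi_K=\Phi_J$, that is, $u\Delta_K=\Delta_J$. So the regions correspond to the elements of
$$L=\{u\in W\ |\ u^{-1}\Delta_J\subset\Delta_S\}.$$
For $u\in L$ the set $\Inv(u)$ does not meet $\Phi_J$. It therefore consists of exactly those positive roots which are negative on the corresponding region. Hence the poset of regions is $L$ with the weak order.

Let $w=w_Jw_S$. Then $\Inv(w)$ is the set of all positive roots outside $\Phi_J$, and $w\in L$. It follows that
$$L=\{u\leq w\ |\ u^{-1}Ju\subset S\},$$
and theorem \ref{sub} applies with trivial $G$.
\end{proof}

\begin{example}[The decagon]
In type $E_6$, with Bourbaki's numbering, let $J$ consist of all nodes except $3$ and $4$. The coefficients of $\alpha_3$ and $\alpha_4$ in the positive roots outside $\Phi_J$ are
$$(1,0),\quad(0,1),\quad(1,1),\quad(1,2),\quad(2,2),\quad(2,3).$$
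So the restriction consists of five lines in a plane. Its poset of regions is the weak order of the non-crystallographic dihedral group of order $10$, which is therefore also a subfactor lattice.
\end{example}

\end{document}
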